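# Near-optimal concentration inequalities for arbitrary McDiarmid constants and for legacy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least upper bounds on the failure probability of a partially known function of many independent inputs. Given the mean and arbitrary bounded-difference constants $D_1,\dots,D_K$, we determine the optimal certification margin by an explicit formula. Its error is $O(\max_k D_k)$, uniformly in the dimension, the constants and the failure probability, and this order cannot be improved. It follows that the best dimension-free form of McDiarmid's inequality is the normal tail at $t$ multiplied by $1+\Theta(t^{-2})$. The proofs rest on an isoperimetric inequality for weighted Hamming distances. For a Lipschitz function on a box that has also been observed at $N$ points, we give a concentration inequality that uses the observations and is evaluated by convex programming. For every data set it is optimal up to a factor $2$ and a shift of order $(\log N\sum_k D_k^2)^{1/2}$ in the thresholds, and at most $2K+2$ observations determine it. A smaller order of shift is NP-hard to achieve.

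## 1. Introduction and Outline

### 1.1. Introduction

To certify a system $G$ with independent random inputs $X^1,\dots,X^K$ is to show, from partial information, that the failure probability $\mathbb P[G(X)\le\theta]$ is small. The Optimal Uncertainty Quantification framework of Owhadi et al. [13] asks for the least upper bound that the information permits. Sullivan et al. [20] apply it to a Lipschitz function known at finitely many points, in two ways. The first bounds the McDiarmid subdiameters by constants $D_k$ and inserts these into a concentration inequality. The second computes the optimal bound directly, from a non-convex problem in $2^K+3K$ unknowns. Both are limited by the dimension: the optimal inequality needed for the first is solved in closed form in [13] for $K\le3$, and the second is carried out in [20] for $K\le3$. This paper treats both for every $K$.

Write $\mathcal D^2=\sum_kD_k^2$, and let $\bar\Phi$ be the standard normal tail. McDiarmid's inequality [12] bounds the probability of a deviation $t\mathcal D/2$ from the mean by $e^{-t^2/2}$. Rio [17] improved the exponent. Following work on the "missing factor" for sums [3, 21], Bentkus [4] proved the bound $435\,\bar\Phi(t)$, and Pinelis [14] lowered the constant to $5.699\ldots$. These are martingale estimates. No such estimate can have a constant below $2$, since a stopped random walk attains $2\bar\Phi(t)$ in the limit.

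Sharper results need more structure. For Rademacher sums, Pinelis [15] obtained $(1+O(1/t))\bar\Phi(t)$, confirming a conjecture of Efron. Dzindzalieta [8] found exact bounds in spaces with nested isoperimetric sets, such as the uniform cube. Isoperimetry for unweighted Hamming distance is treated in [6, 11], and logarithmic asymptotics for product graphs in [2].

Our main result, Theorem 4.3, concerns arbitrary constants and arbitrary product measures. It states that the smallest margin $\mathbb E[G]-\theta$ that certifies a failure probability below $\bar\Phi(t)$ is
$$
\inf_{s>0}\frac{t_+^2/2+\sum_k\psi(sD_k)}{s}+\frac{\mathcal D}{2}\,\gamma(t)+O\Big(\max_kD_k\Big),
$$
where $\psi$ and $\gamma$ are the explicit functions in (2.1). The error is thus comparable to the effect of a single input, whereas martingale bounds lose a multiple of $\mathcal D$ at each fixed $t$. Theorem 4.5 deduces that the optimal bound in terms of $\mathcal D$ alone is $(1+\Theta(t^{-2}))\bar\Phi(t)$. This extends the conclusion of Efron's conjecture to all functions with bounded differences, and improves the order of the error in [15] even for sums.

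It is remarked in [20] that a general theorem making near-optimal use of as yet unknown data is hard to prove. Theorem 5.1 is such a theorem. Its corollaries give a polynomial-time algorithm and a rigorous form of the observation in [20] that few data points matter. Theorem 5.4 shows that its accuracy is the best possible in polynomial time, unless P = NP.

**Example 1.1.** Suppose that $D_k=k$ for $k\le K$, and that a failure probability of $5\%$ is acceptable. McDiarmid's inequality requires a margin of $1.22\,\mathcal D$, and the bound $5.7\,\bar\Phi$ requires $1.19\,\mathcal D$. By Theorem 4.3, the margin that is necessary and sufficient is $(0.83\ldots+O(K^{-1/2}))\,\mathcal D$.

### 1.2. Outline

Section 2 formulates the problems and collects standard tools. Section 3 proves the isoperimetric inequality. Section 4 determines the optimal margin and the dimension-free bound. Section 5 treats legacy data, and is independent of Sections 3 and 4. Section 6 records what remains open.

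## 2. Review and Notation

### 2.1. Notation

The letters $C,c$ denote positive absolute constants that may change from line to line. $Z$ is a standard normal variable with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi$. Put
$$
\gamma(t):=\mathbb E(Z-|t|)_+,\qquad
\psi(u,w):=\max_{0\le q\le1}\big\{\log(1-q+qe^u)-qw\big\},\qquad \psi(u):=\psi(u,u). \tag{2.1}
$$
For $u>0$,
$$
\psi(u)=\log\frac{e^u-1}{u}-1+\frac{u}{e^u-1}.
$$
This is the function used in [17]. It is convex, lies strictly below $u^2/8$, and equals $u^2/8-u^4/576+O(u^6)$ near $0$ and $u-\log u-1+o(1)$ at infinity. Consequently,
$$
\psi(u)\le u^2/8-c\min\{u^4,u^2\}. \tag{2.2}
$$

For $D=(D_1,\dots,D_K)\in(0,\infty)^K$, let $\delta:=\max_kD_k$ and $\mathcal D:=(\sum_kD_k^2)^{1/2}$. On $[0,1]^K$, let $d(x,y):=\sum_kD_k|x^k-y^k|$. For $q\in[0,1]^K$, let $\mu_q$ be the product measure on $\{0,1\}^K$ with $\mu_q[x^k=1]=q_k$. A *down-set* is a subset of $\{0,1\}^K$ that is closed under decreasing coordinates.

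### 2.2. Problem Formulation

Let $\mathcal B(D)$ be the class of pairs $(g,\mu)$, where $\mu$ is a product of $K$ arbitrary probability measures and $g$ is a measurable function that changes by at most $D_k$ when only its $k$th argument changes. For $t\in\mathbb R$, the *optimal margin* is
$$
\widehat M(t;D):=\sup\big\{\mathbb E_\mu[g]-\theta\ \big|\ (g,\mu)\in\mathcal B(D),\ \theta\in\mathbb R,\ \mu[g\le\theta]\ge\bar\Phi(t)\big\}.
$$
Every larger margin certifies a failure probability below $\bar\Phi(t)$, and no smaller margin does. Thus $\widehat M$ is the inverse form of the optimal McDiarmid inequality of [13].

In the legacy data problem the domain is a box, rescaled to $[0,1]^K$, so that $D_k$ is the $k$th Lipschitz constant multiplied by the $k$th side length. A function is *short* if it is $1$-Lipschitz for $d$. We are given points $z_1,\dots,z_N$ and values $G_1,\dots,G_N$ with $|G_i-G_j|\le d(z_i,z_j)$. As in [20], set
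$$
\widehat P(\theta,m):=\sup\big\{\mu[g\le\theta]\ \big|\ g\text{ short},\ g(z_i)=G_i\text{ for all }i,\ \mu\text{ a product measure},\ \mathbb E_\mu[g]\ge m\big\},
$$
with $\sup\varnothing=0$.

### 2.3. Standard Tools

The first tool is the simplest case of the reduction theorems of [13].

**Lemma 2.1 (Two-point reduction).** *If $f_1,f_2$ are bounded and measurable on a probability space with measure $\mu$, then some probability measure $\mu'$ on at most two points satisfies $\int f_i\,d\mu'\ge\int f_i\,d\mu$ for $i=1,2$.*

*Proof.* The mean of $(f_1,f_2)$ lies in the convex hull of its range, hence in a possibly degenerate triangle with vertices in that range. Move from the mean in the direction $(1,1)$ until an edge is reached. ∎

Call a non-constant random variable $Y$ *admissible* if it is a finite sum of independent centred variables, each of which is Gaussian or takes values in an interval of length $1$. Let $\sigma^2$ be its variance. The Berry–Esseen theorem [18] and its $L^1$ version [9] give, for all $r$,
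$$
\big|\mathbb P[Y>r]-\bar\Phi(r/\sigma)\big|\le1/\sigma,\qquad
\big|\mathbb E(Y-r)_+-\mathbb E(\sigma Z-r)_+\big|\le C. \tag{2.3}
$$
Let $\Lambda(s):=\log\mathbb Ee^{sY}$ and $d\mathbb P_s:=e^{sY-\Lambda(s)}d\mathbb P$. Under $\mathbb P_s$, the variable $Y-\Lambda'(s)$ is admissible with variance $\Lambda''(s)$. Comparing third and second moments gives $|\Lambda'''|\le\Lambda''$, so
$$
\Lambda''(y)\le e^{|y-s|}\Lambda''(s)\quad\text{for all }y,s. \tag{2.4}
$$

Finally, we use a theorem of Pinelis [14, Theorem 2.1], applied to the Doob martingale: if $(g,\mu)\in\mathcal B(D)$, then
$$
\mathbb E(g-\mathbb Eg-r)_+^5\le\mathbb E(\mathcal DZ/2-r)_+^5\quad\text{for all }r\in\mathbb R. \tag{2.5}
$$

## 3. Isoperimetry for Weighted Hamming Distances

Throughout this section, $\delta\le1$.

### 3.1. Reduction to Down-Sets

**Lemma 3.1.** *If $(g,\mu)\in\mathcal B(D)$ and $\mu[g\le\theta]>0$, then there are $q$ and a down-set $A$ such that $\mu_q(A)\ge\mu[g\le\theta]$ and $\mathbb E_{\mu_q}[d(X,A)]\ge\mathbb E_\mu[g]-\theta$.*

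*Proof.* Apply Lemma 2.1 to each marginal in turn, with $f_1,f_2$ the conditional expectations of $g$ and $\mathbf 1[g\le\theta]$ given that coordinate. This makes every marginal finitely supported without decreasing the mean or the failure probability. We may then regard $g$ as a step function on $[0,1)^K$ with Lebesgue measure.

Replace $g$ by its non-decreasing rearrangement on each line parallel to the first axis, then the second axis, and so on. Rearrangement preserves the law on a line and does not increase the oscillation there. It also preserves order and commutes with adding constants, so it retains monotonicity and the difference bounds in the other coordinates. Hence we may assume that $g$ is non-decreasing.

A second round of Lemma 2.1 now gives a non-decreasing function on $\{0,1\}^K$ with a measure $\mu_q$. The set $A:=[g\le\theta]$ is a down-set, and $g-\theta\le d(\cdot,A)$. ∎

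### 3.2. The Comparison Theorem

Let $X\sim\mu_q$. Let $\xi$ be an independent centred Gaussian variable of variance
$$
v:=C_0\log(2+\mathcal D^2),
$$
and put $W_j:=\xi+\sum_{k\le j}D_kX^k$. The absolute constant $C_0$ is chosen so large that $v\ge12$ and the next lemma holds.

**Lemma 3.2 (Log-concavity).** *For every $q$ and every $0\le j\le K$, the density of $W_j$ is log-concave.*

*Proof.* The density $f$ is smooth and positive. Fix $x\in\mathbb R$. Multiplying $f$ by an exponential and renormalizing changes $q$ and translates $\xi$, but does not change $(\log f)''$. We may therefore assume that $x$ is the mean, and it suffices to show that $f''(x)<0$.

Let $\chi$ be the characteristic function of $W_j-x$, and let $\tau^2\in[v,v+\mathcal D^2]$ be its variance. Since the non-Gaussian summands are bounded by $1$, there is an absolute $\omega_0>0$ such that
$$
|\log\chi(\omega)+\tau^2\omega^2/2|\le C\tau^2|\omega|^3\le\tau^2\omega^2/4\quad\text{for }|\omega|\le\omega_0.
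$$
In this range, $|\chi(\omega)-e^{-\tau^2\omega^2/2}|\le C\tau^2|\omega|^3e^{-\tau^2\omega^2/4}$. Outside it, both terms are at most $e^{-v\omega^2/2}$ in modulus. Thus
$$
-2\pi f''(x)=\int\omega^2\chi(\omega)\,d\omega\ge\sqrt{2\pi}\,\tau^{-3}-C\tau^{-4}-Ce^{-cv}.
$$
For large $C_0$ we have $e^{-cv}\le(v+\mathcal D^2)^{-2}\le\tau^{-4}$ and $\tau$ is large, so the right-hand side is positive. ∎

Let $H_j$ be the distribution function of $W_j$, extended to $\pm\infty$, and let $A_r:=\{x\mid d(x,A)\le r\}$. The following proof is a compression argument in the spirit of [6], combined with the concavity property of log-concave laws used in [5]. Its essential feature is that the loss of one unit of distance is incurred once, and not once per coordinate.

**Theorem 3.3 (Isoperimetric comparison).** *For every $q$, every down-set $A$ and every $r\ge0$,*
$$
\mu_q(A_r)\ge H_K\big(H_K^{-1}(\mu_q(A))+(r-1)_+\big).
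$$

*Proof.* We induct on $K$, keeping $v$ fixed. The cases $K=0$ and $r\le1$ are trivial, so let $u:=r-1>0$. Write $H:=H_{K-1}$ and $\pi:=q_K$, so that
$$
H_K(a)=(1-\pi)H(a)+\pi H(a-D_K).
$$
Let $A^0\supseteq A^1$ be the sections of $A$ at $x^K=0$ and $x^K=1$, with measures $H(a_0)\ge H(a_1)$.

The lower section of $A_r$ contains $(A^0)_r$. Since $r\ge D_K$, the upper section contains $(A^1)_r\cup(A^0)_{r-D_K}$. As $(r-D_K-1)_+\ge u-D_K$, the induction hypothesis gives
$$
\mu_q(A_r)\ge(1-\pi)H(a_0+u)+\pi H(a_1'+u),\qquad a_1':=\max\{a_1,a_0-D_K\}. \tag{3.1}
$$
If $a_0=\pm\infty$, the claim follows at once. Otherwise define $a$ by $H_K(a)=(1-\pi)H(a_0)+\pi H(a_1')$. Then $H_K(a)\ge\mu_q(A)$, and $0\le a_0-a_1'\le D_K$ implies
$$
a-D_K\le a_1'\le a_0\le a.
$$
So, with weights $(1-\pi,\pi)$, the pair $(H(a),H(a-D_K))$ is a mean-preserving spread of $(H(a_0),H(a_1'))$.

The map $\beta\mapsto H(H^{-1}(\beta)+u)$ has derivative $H'(x+u)/H'(x)$ at $\beta=H(x)$, so it is concave by Lemma 3.2. Hence the right-hand side of (3.1) is at least
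$$
(1-\pi)H(a+u)+\pi H(a-D_K+u)=H_K(a+u).\qquad∎
$$

## 4. Optimal Bounds from McDiarmid Subdiameters

### 4.1. Quantiles of Sums

For admissible $Y$ and $t\ge0$, put
$$
\kappa_Y(t):=\inf_{s>0}\frac{t^2/2+\Lambda(s)}{s},\qquad h(s):=s\Lambda'(s)-\Lambda(s)=\int_0^sy\Lambda''(y)\,dy.
$$
If $h(s)=t^2/2$, we call $s$ the *tilt* of $t$. In that case $\kappa_Y(t)=\Lambda'(s)$, and (2.4) gives
$$
e^{-s/2}s\tau\le t\le e^{s/2}s\tau,\qquad\tau^2:=\Lambda''(s). \tag{4.1}
$$
If $t$ has no tilt, then $\kappa_Y(t)=\operatorname{ess\,sup}Y$.

The next lemma is an estimate of Tusnády type; see [22] for the binomial case. It is proved by tilting and the Berry–Esseen theorem, as in [15, 21].

**Lemma 4.1 (Quantiles).** *Let $Y$ be admissible with variance $\sigma^2$, let $t\ge0$, and suppose that $\mathbb P[Y>r]\le\bar\Phi(t)\le\mathbb P[Y\ge r]$. Then*
$$
|r-\kappa_Y(t)|\le C\qquad\text{and}\qquad|\mathbb E(Y-r)_+-\sigma\gamma(t)|\le C.
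$$

*Proof.* Let $R(u):=e^{u^2/2}\bar\Phi(u)$. On $[0,\infty)$, $R$ decreases, $uR(u)$ increases, and $R(u)\asymp1/(1+u)$.

Suppose first that $t$ has a tilt $s$. Put $x:=\Lambda'(s)$ and $\epsilon:=s+1/\tau$. By (4.1),
$$
e^{-s/2}\le R(t)/R(s\tau)\le e^{s/2}.
$$
We have $\mathbb P[Y>x+b]/\bar\Phi(t)=\Xi(b)/R(t)$, where $\Xi(b):=\mathbb E_s[e^{-s(Y-x)};\,Y-x>b]$. The function $y\mapsto e^{-sy}\mathbf 1[y>b]$ has total variation at most $2e^{-sb}$. Hence (2.3) under $\mathbb P_s$ gives
$$
\left|\frac{\Xi(b)}{R(s\tau)}-\frac{\bar\Phi(s\tau+b/\tau)}{\bar\Phi(s\tau)}\right|\le C_1\epsilon e^{-sb}. \tag{4.2}
$$
Below, $B$ is a sufficiently large absolute constant.

*Step 1: $\mathbb P[Y>\kappa_Y(t)+B]<\bar\Phi(t)$.* This is trivial if $t$ has no tilt. Otherwise, since $\varphi(u)/\bar\Phi(u)\ge c(1+u)$ for $u\ge0$, (4.2) yields
$$
\Xi(B)/R(t)\le e^{-cB\epsilon/2}+C_1\epsilon e^{-sB/2}.
$$
Put $\epsilon_0:=1/(4C_1)$. If $\epsilon\le\epsilon_0$, the right-hand side is below $1$, because $1-e^{-cB\epsilon/2}\ge\min\{cB\epsilon/4,1/2\}>C_1\epsilon$. If $\epsilon>\epsilon_0$ and $\tau\ge2/\epsilon_0$, then $s\ge\epsilon/2\geq\epsilon_0/2$, and both terms are small. If $\tau<2/\epsilon_0$, Chebyshev's inequality gives $\Xi(B)\le Ce^{-sB}/B^2$, while $R(t)\ge ce^{-s/2}/(1+s)$.

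*Step 2: if $t$ has a tilt and $\tau\ge B$, then $\mathbb P[Y>x-B]>\bar\Phi(t)$.* We have
$$
\bar\Phi(s\tau-B/\tau)-\bar\Phi(s\tau)\ge\frac{\varphi(s\tau)}{\sqrt e\,\tau}\int_0^Be^{sy}\,dy.
$$
Therefore (4.2) gives
$$
\Xi(-B)/R(s\tau)\ge1+\epsilon e^{sB}\big(c\min\{B,1/s\}-C_1\big).
$$
If $s\le s_0$, a small absolute constant, this is at least $1+\epsilon>e^{s/2}$, as required. If $s>s_0$, apply (2.3) to the event $-B<Y-x\le-B/2$. This gives $\Xi(-B)\ge e^{sB/2}(cB-2)/\tau$, which exceeds $e^{s/2}/(s_0\tau)\ge R(t)$.

*Step 3: $\mathbb P[Y>\kappa_Y(t)-4B]>\bar\Phi(t)$ for every $t\geq 0$.* Choose $s'\ge0$ with $x':=\Lambda'(s')=(\kappa_Y(t)-2B)_+$. The definition of $\kappa_Y$ gives $h(s')+2Bs'\le t^2/2$. If $\Lambda''(s')\ge B^2$, apply Step 2 at the level $\sqrt{2h(s')}\le t$. Otherwise $\mathbb P_{s'}[|Y-x'|<2B]\ge3/4$, and so
$$
\mathbb P[Y>x'-2B]\ge\tfrac34e^{-h(s')-2Bs'}\ge\tfrac34e^{-t^2/2}>\bar\Phi(t).
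$$

Steps 1 and 3 prove the first assertion. If $\sigma<4$, the second follows from $r\ge-C$. If $\sigma\ge4$, then $|\bar\Phi(r/\sigma)-\bar\Phi(t)|\le1/\sigma$ by (2.3). The map $\bar\Phi(u)\mapsto\mathbb E(Z-u)_+$ has derivative $\bar\Phi(u)/\varphi(u)$, which is bounded where $\bar\Phi(u)\le3/4$. Hence $|\mathbb E(\sigma Z-r)_+-\sigma\gamma(t)|\le C$, and (2.3) completes the proof. ∎

### 4.2. The Optimal Margin

Define
$$
\Psi(s):=\sum_k\psi(sD_k),\qquad\kappa(t;D):=\inf_{s>0}\frac{t_+^2/2+\Psi(s)}{s}.
$$
Thus $\kappa(t;D)=0$ for $t\le0$. For $X\sim\mu_q$, let $Y_q:=\sum_kD_k(q_k-X^k)$. Its cumulant generating function is at most $\Psi$, so $\kappa_{Y_q}(t)\le\kappa(t;D)$.

**Lemma 4.2 (Optimal biases).** *Let $\delta=1$ and $t>0$. The infimum defining $\kappa(t;D)$ is attained at some $s_*$, and $\min\{s_*,1\}\le11t/\mathcal D$. For some $q$, $\kappa_{Y_q}(t)=\kappa(t;D)$ and $Y_q$ has standard deviation at least $\mathcal D/2-6t$.*

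*Proof.* The objective tends to $+\infty$ as $s\to0$, and approaches $\sum_kD_k$ from below as $s\to\infty$. So a minimizer $s_*$ exists. Taking all $q_k=1/2$ and using (2.4) gives
$$
e^{-s}s^2\mathcal D^2/8\le\Psi(s)\le s^2\mathcal D^2/8.
$$
Now $\Psi(s)/s$ is non-decreasing, and $\Psi(s_*)/s_*\le\kappa(t;D)\le t\mathcal D/2$. Hence $\min\{s_*,1\}\le4et/\mathcal D$.

Choose $q$ so that the cumulant generating function $\Lambda$ of $Y_q$ satisfies $\Lambda(s_*)=\Psi(s_*)$. Since $\Lambda\le\Psi$, their derivatives also agree at $s_*$. Thus $h(s_*)=t^2/2$ and $\kappa_{Y_q}(t)=\kappa(t;D)$. Finally, (2.4) gives $\Psi(s_*)\le e^{s_*}s_*^2\sigma^2/2$, so $\sigma\ge e^{-s_*}\mathcal D/2\ge\mathcal D/2-6t$. ∎

**Theorem 4.3 (Optimal McDiarmid inequality up to one step).** *For every $K$, every $D\in(0,\infty)^K$ and every $t\in\mathbb R$,*
$$
\Big|\widehat M(t;D)-\kappa(t;D)-\frac{\mathcal D}{2}\gamma(t)\Big|\le C\max_kD_k.
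$$

*Proof.* By scaling, assume that $\delta=1$, so that $\mathcal D\ge1$. Put $p:=\bar\Phi(t)$.

*Lower bound.* Take $q$ from Lemma 4.2 if $t>0$, and all $q_k=1/2$ otherwise. Choose $r$ with $\mathbb P[Y_q>r]\le p\le\mathbb P[Y_q\ge r]$, and let $g:=(r-Y_q)_+$. Then $(g,\mu_q)\in\mathcal B(D)$ and $\mu_q[g\le0]\ge p$. If $t\le0$, Lemma 4.1 applied to $-Y_q$ and $|t|$ gives $\mathbb Eg\ge\mathcal D\gamma(t)/2-C$. If $t>0$, it gives
$$
\mathbb Eg=r+\mathbb E(Y_q-r)_+\ge\kappa(t;D)+(\mathcal D/2-6t)\gamma(t)-C,
$$
and $t\gamma(t)$ is bounded.

*Upper bound.* By Lemma 3.1, it suffices to bound $\mathbb E\rho$, where $\rho:=d(X,A)$, $X\sim\mu_q$, and $A$ is a down-set with $\mu_q(A)\ge p$. Write $Y:=Y_q$, with cumulant generating function $\Lambda$. We may assume that $Y$ is non-constant, since otherwise $\rho=0$ almost surely. We use two comparisons.

First, let $\tilde Y:=Y-\xi$, and define $\tilde r$ by $\mathbb P[\tilde Y\ge\tilde r]=p$. Theorem 3.3 says that
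$$
\rho\ \text{ is stochastically dominated by }\ 1+(\tilde r-\tilde Y)_+. \tag{4.3}
$$
Second, $d(\cdot,A)$ is non-decreasing because $A$ is a down-set. The Doob martingale differences of $\rho$ therefore have the form $\eta_k(X^k-q_k)$, with $\eta_k\in[0,D_k]$ predictable. Increasing $\eta_k$ to $D_k$, for $k=K,\dots,1$ in turn, shows that
$$
\mathbb Ef(\mathbb E\rho-\rho)\le\mathbb Ef(Y)\quad\text{for every convex }f. \tag{4.4}
$$

*Case 1: $t\le\mathcal D/v$.* The standard deviation of $\tilde Y$ is at most $\mathcal D/2+v/\mathcal D\le\mathcal D/2+C$. If $t\le0$, (4.3) and Lemma 4.1 for $-\tilde Y$ give $\mathbb E\rho\le\mathcal D\gamma(t)/2+C$. If $t>0$, they give, this time with Lemma 4.1 for $\tilde Y$,
$$
\mathbb E\rho\le1+\tilde r+\mathbb E(\tilde Y-\tilde r)_+\le\kappa_{\tilde Y}(t)+\mathcal D\gamma(t)/2+C.
$$
Lemma 4.2 shows that $s_*\le11/v$. Hence $\kappa_{\tilde Y}(t)\le\kappa(t;D)+vs_*/2\le\kappa(t;D)+6$.

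In the remaining cases $t>\mathcal D/v$, and we show that $\mathbb E\rho\le\kappa_Y(t)+C$. If $t$ has no tilt for $Y$, this follows from (4.4), because $\rho=0$ with positive probability. So let $s$ be the tilt. Since $t^2/2=h(s)\le s^2\mathcal D^2/8$, we have $s>2/v$. Let $\mathcal D_0$ be a large absolute constant.

*Case 2: $s\ge1$ or $\mathcal D\le\mathcal D_0$.* Here $1/s\le C$, and we argue as in [3]. Since $\rho=0$ on $A$, (4.4) gives
$$
\mathbb E\rho\le r+p^{-1}\mathbb E(Y-r)_+\quad\text{for every }r.
$$
Represent $Y$ as $Q(Z)$ with $Q$ non-decreasing. By Lemma 4.1, $Q(u)\le\kappa_Y(u_+)+C$. For $u\ge t$ we have $\kappa_Y(u)\le\kappa_Y(t)+(u^2-t^2)/(2s)$. Taking $r=\kappa_Y(t)+C$, and using that $e^{u^2/2}\bar\Phi(u)$ decreases, we get
$$
\mathbb E(Y-r)_+\le\frac1s\int_t^\infty u\bar\Phi(u)\,du\le\frac ps.
$$
Thus $\mathbb E\rho\le\kappa_Y(t)+C+1/s$.

*Case 3: $s<1$ and $\mathcal D>\mathcal D_0$.* Lemma 4.1 gives $\tilde r\le r':=\kappa_Y(t)+vs/2+C$. The term $vs/2$ need not be bounded, but it cancels when (4.3) and (4.4) are combined.

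Put $y:=s-1/v\ge1/v$. Let $\tilde{\mathbb P}_y$ be the tilted law for $\tilde Y$, whose cumulant generating function is $\tilde\Lambda(y)=\Lambda(y)+vy^2/2$. By (4.4) and then (4.3),
$$
e^{-y\mathbb E\rho+\Lambda(y)}\ge\mathbb Ee^{-y\rho}\ge e^{-y}\,\mathbb E\big[e^{-y(r'-\tilde Y)};\tilde Y\le r'\big]
=e^{-y-yr'+\tilde\Lambda(y)}\,\tilde{\mathbb P}_y[\tilde Y\le r'].
$$
Since $v(s-y)=1$, it follows that
$$
\mathbb E\rho\le\kappa_Y(t)+C-\frac1y\log\tilde{\mathbb P}_y[\tilde Y\le r']. \tag{4.5}
$$

By (4.1), $\tau\ge t/2>\mathcal D/(2v)$. By (2.4), $\Lambda''\ge\tau^2/e$ on $[y,s]$. Since $r'\ge\Lambda'(s)$, Chernoff's bound gives
$$
\tilde{\mathbb P}_y[\tilde Y>r']\le\exp\Big(-\frac{r'}v+\tilde\Lambda(s)-\tilde\Lambda(y)\Big)
\le\exp\Big(1-\frac{\tau^2}{2ev^2}\Big)\le\exp\Big(1-\frac{c\mathcal D^2}{v^4}\Big).
$$
This is at most $1/(2v)$ if $\mathcal D_0$ is large enough. The last term of (4.5) is then at most $1$. ∎

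**Remark 4.4 (Sharpness).** The error does not vanish in high dimension. Let $K$ be odd, $D_k=1$ and $t=0$. With fair bits, $g:=(\sum_kX^k-(K-1)/2)_+$ vanishes with probability $1/2$. Its mean is $\mathcal D\gamma(0)/2+1/4+o(1)$ as $K\to\infty$.

### 4.3. The Dimension-Free Bound

Let $U(t)$ be the supremum of $\mu[g\le\mathbb E_\mu g-t\mathcal D/2]$ over all $K$, all $D$ and all $(g,\mu)\in\mathcal B(D)$.

**Theorem 4.5 (Normal tail with constant one).** *For all $t>0$,*
$$
U(t)\le(1+C/t^2)\,\bar\Phi(t).
$$
*Conversely, $U(t)\ge(1+c/t^2)\,\bar\Phi(t)$ for all sufficiently large $t$.*

*Proof.* By enlarging $C$, we may assume throughout that $t$ is large. For the upper bound, let $\mathcal D=2$ and $D_1\le\dots\le D_K$. Put $\sigma_j^2:=\frac14\sum_{k\le j}D_k^2$, and let $j_0$ be the first index with $\sigma_j^2\ge1/2$.

*Step 1: the small constants.* Let $w(x):=\min\{t^3x^2,t\}$. Apply Theorem 4.3 to $D_1,\dots,D_j$, and bound the infimum by taking $s=u/\sigma_j$ and using (2.2). For all $u\ge t/20$, this gives
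$$
\widehat M(u;D_1,\dots,D_j)\le\sigma_ju+t^{-3}+C_1D_j-c_1\sum_{k\le j}D_k^2w(D_k). \tag{4.6}
$$
Let $y_j:=Lt^{-3}+c_1\sum_{k\le j}D_k^2w(D_k)$, where $L$ is a large absolute constant. We claim that $C_1D_j\le y_j$ for some $j\ge j_0$. Otherwise $y_K<2C_1$, and $y_j-y_{j-1}\ge c_1D_j^2w(y_j/C_1)$ for all $j\ge j_0$. Since $w$ is non-decreasing,
$$
2\le\sum_{j\ge j_0}D_j^2\le\frac1{c_1}\int_{Lt^{-3}}^{2C_1}\frac{dy}{w(y/C_1)}\le\frac1{c_1}\Big(\frac{C_1^2}L+\frac{2C_1}t\Big),
$$
which is false for large $L$ and $t$.

Fix such a $j$, and put $\epsilon:=(L+1)t^{-3}$. The right-hand side of (4.6) is at most $\sigma_ju+\epsilon$. Hence every pair in $\mathcal B(D_1,\dots,D_j)$ satisfies
$$
\mathbb P[\mathbb Eg-g\ge r]\le\bar\Phi\big((r-\epsilon)/\sigma_j\big)\quad\text{for }r\ge t/10. \tag{4.7}
$$

*Step 2: the large constants.* Let $V:=\mathbb Eg-\mathbb E[g\mid X^{j+1},\dots,X^K]$ and $\sigma'^2:=1-\sigma_j^2\le1/2$. The McDiarmid diameter of $V$ is at most $2\sigma'$, so $\mathbb P[V>0.9t]\le e^{-0.81t^2}$. Define
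$$
f(x):=\frac1{5!}\int_{-\infty}^{-3}(x-r)_+^5\,\Phi^{(6)}(r)\,dr.
$$
On $(-\infty,-3]$ we have $\Phi^{(6)}(r)=-(r^5-10r^3+15r)\varphi(r)\ge0$, and $f=\Phi$ by Taylor's formula. Everywhere, $0\le f(x)\le C(1+x_+^5)$. Apply (4.7) conditionally on the last $K-j$ inputs, and then apply (2.5) to $V$:
$$
\mathbb P[\mathbb Eg-g\ge t]\le e^{-0.81t^2}+\mathbb Ef\Big(\frac{V-t+\epsilon}{\sigma_j}\Big)
\le e^{-0.81t^2}+\mathbb Ef\Big(\frac{\sigma'Z-t+\epsilon}{\sigma_j}\Big).
$$
With $\Phi$ in place of $f$, the last expectation equals $\bar\Phi(t-\epsilon)$. The two integrands differ only if $Z>\sqrt2\,(t-4)$, and this event contributes at most $Ce^{-0.8t^2}$. Since $\bar\Phi(t-\epsilon)\le(1+C/t^2)\bar\Phi(t)$, the upper bound follows.

*Step 3: the lower bound.* Let $g$ be a sum of $K$ fair bits, with $K\in[Lt^6,2Lt^6]$ for a new large constant $L$. The values of $(K-2g)/\sqrt K$ are spaced by $\eta:=2/\sqrt K$. Increasing $K$ by $2$ increases $(K-t\sqrt K)/2$ by $1$ minus a quantity of order $t/\sqrt K$. So $K$ can be chosen such that this number has fractional part at most $1/4$. The first value $t'\ge t$ then satisfies $t'\le t+\eta/4$.

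By Stirling's formula, each value $x\in[t,2t]$ has probability at least $(1-Ct^4/K)\,\eta\varphi(x)$. Convexity of $\varphi$ on $[1,\infty)$ gives
$$
\sum_{i\ge0}\eta\varphi(t'+i\eta)\ge\bar\Phi(t')+\frac\eta2\varphi(t')\ge\bar\Phi(t)+\frac\eta5\varphi(t)\ge\Big(1+\frac{\eta t}5\Big)\bar\Phi(t).
$$
The terms beyond $2t$ contribute at most $Ce^{-t^2}\bar\Phi(t)$. Therefore
$$
U(t)/\bar\Phi(t)\ge1+(cL^{-1/2}-CL^{-1})\,t^{-2}-Ce^{-t^2},
$$
and it remains to take $L$ large. ∎

## 5. Near-Optimal Bounds from Legacy Data

### 5.1. A Concentration Inequality with Observations

For each observation, define the affine function
$$
\ell_i(x):=\sum_kD_k\big(z_i^k+(1-2z_i^k)x^k\big).
$$
Then $d(x,z_i)\le\ell_i(x)$ on $[0,1]^K$, with equality on $\{0,1\}^K$. For multipliers $\lambda=(s,a,b)\in[0,\infty)^{1+N+N}$, put $\alpha_k:=\sum_ia_i(1-2z_i^k)$, $\beta_k:=\sum_ib_i(1-2z_i^k)$ and
$$
\begin{aligned}
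\Theta(\lambda):={}&-s(m-\theta)+\sum_ia_i\big(\ell_i(0)+G_i-m\big)+\sum_ib_i\big(\ell_i(0)-G_i+\theta\big)\\
&+\sum_k\max_{\varepsilon=\pm1}\psi\big(D_k(\varepsilon s+\beta_k),\,D_k(\varepsilon s-\alpha_k)\big).
\end{aligned} \tag{5.1}
$$
The function $\Theta$ is convex and can be evaluated in $O(NK)$ elementary operations. Define
$$
P^*(\theta,m):=\inf_\lambda e^{\Theta(\lambda)}.
$$
Setting $a=b=0$ recovers the exponential bound with $\Psi$, which ignores the data.

**Theorem 5.1 (Near-optimal use of data).** *Let $T:=4\mathcal D\sqrt{\log(8N+4)}$. For every data set and all $\theta,m$,*
$$
\widehat P(\theta,m)\le P^*(\theta,m)\le2\,\widehat P(\theta+T,\,m-T).
$$

*Proof. First inequality.* Let $(g,\mu)$ be feasible for $\widehat P(\theta,m)$. Then $m\le G_i+\mathbb E\ell_i(X)$, and $G_i-\theta\le\ell_i(X)$ on the failure event. Hence
$$
\mu[g\le\theta]\le\mathbb E\exp\Big\{s(\mathbb Eg-g-m+\theta)+\sum_ia_i(\mathbb E\ell_i(X)+G_i-m)+\sum_ib_i(\ell_i(X)-G_i+\theta)\Big\}.
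$$
Decompose $\mathbb Eg-g$ into its Doob martingale differences. Given the earlier inputs, the $k$th difference is a centred $D_k$-Lipschitz function of $X^k$. Integrating out the inputs in reverse order, it suffices to bound
$$
J(\nu,f):=\log\int e^{sf(x)+D_k\beta_kx}\,d\nu+\int\big(D_k\alpha_kx-sf(x)\big)\,d\nu
$$
by the $k$th maximum in (5.1), for all probability measures $\nu$ and $D_k$-Lipschitz functions $f$ on $[0,1]$.

By Lemma 2.1, we may take $\nu$ to be supported on two points. Then $J$ depends on $f$ only through the difference of its two values, and convexly. So we may take $f(x)=\varepsilon D_kx$. Replacing $\nu$ by the Bernoulli law with the same mean does not decrease the first integral and preserves the second. The result is at most the stated maximum, by (2.1).

*Second inequality.* We round a solution of the convex problem at random, in the manner of [16]. Assume that $P^*>0$, and put $\tau:=\mathcal D\sqrt{2\log(8N+4)}$. For $\omega=(\varepsilon,q)\in\{\pm1\}^K\times[0,1]^K$, let $S_\omega(x):=\sum_k\varepsilon_kD_k(x^k-q_k)$ and
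$$
F(\omega,x):=\Big(S_\omega(x)-m+\theta,\ \big(\ell_i(q)+G_i-m\big)_i,\ \big(\ell_i(x)-G_i+\theta\big)_i\Big)\in\mathbb R^{2N+1}.
$$
Then
$$
\Theta(\lambda)=\max_\omega\log\int e^{\lambda\cdot F(\omega,x)}\,d\mu_q(x),
$$
and the maximization separates over the pairs $\omega_k=(\varepsilon_k,q_k)$.

Since $\Theta$ is bounded below, $\Theta(\lambda)+\tau\|\lambda\|_1$ has a minimizer $\lambda$ on the orthant. The optimality conditions provide a subgradient $\bar F\in\partial\Theta(\lambda)$ with
$$
\bar F\ge-\tau\ \text{ componentwise},\qquad\lambda\cdot\bar F=-\tau\|\lambda\|_1. \tag{5.2}
$$
For a maximizing $\omega$, the measure $\nu_\omega:=e^{\lambda\cdot F(\omega,\cdot)-\Theta(\lambda)}\mu_q$ is a product probability measure, and its $k$th factor depends only on $\omega_k$.

The subdifferential of each of the $K$ maxima in (5.1) is the convex hull of the gradients at its maximizers. So there are independent random maximizers $\omega_1,\dots,\omega_K$ such that $\bar F=\mathbb EF(\omega,X)$, where $X\sim\nu_\omega$ given $\omega$. Each component of $F(\omega,X)$ is a sum of independent terms with ranges of length at most $2D_k$. Hoeffding's inequality gives
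$$
\mathbb P\big[\|F(\omega,X)-\bar F\|_\infty>\tau\big]\le2(2N+1)e^{-\tau^2/(2\mathcal D^2)}=\tfrac12.
$$
Hence we can fix $\omega$ such that $A:=\{x\in\{0,1\}^K\mid\|F(\omega,x)-\bar F\|_\infty\le\tau\}$ has $\nu_\omega(A)\ge1/2$. By (5.2), on $A$ we have $F\ge-2\tau$ componentwise and $\lambda\cdot F\le0$. The latter implies
$$
\mu_q(A)\ge\tfrac12e^{\Theta(\lambda)}\ge\tfrac12P^*. \tag{5.3}
$$

Now define the short function
$$
g(x):=\min\Big\{\theta+2\tau+d(x,A),\ \min_i\big(G_i+d(x,z_i)\big)\Big\}.
$$
It is at most $\theta+2\tau$ on $A$. It interpolates the data, because $d(z_i,A)=\min_A\ell_i\ge G_i-\theta-2\tau$.

To bound its mean, note that $S_\omega$ is short and is at least $m-\theta-2\tau$ on $A$. So, on $\{0,1\}^K$, $g$ dominates the minimum of the $N+1$ functions $m-S_\omega$ and $G_i+\ell_i$. Each of these has $\mu_q$-mean at least $m-2\tau$, and is sub-Gaussian with variance proxy $\mathcal D^2/4$. Thus
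$$
\mathbb E_{\mu_q}[g]\ge m-2\tau-\mathcal D\sqrt{\tfrac12\log(N+1)}\ge m-\tfrac52\tau.
$$
Since $\frac52\tau\le T$, the pair $(g,\mu_q)$ is feasible for $\widehat P(\theta+T,m-T)$, and (5.3) completes the proof. ∎

### 5.2. Non-Binding Observations

**Corollary 5.2 (Few observations suffice).** *Some subset of at most $2K+2$ observations has the same value of $P^*(\theta,m)$ as the whole data set. The optimal bound $\widehat P'$ for that subset satisfies*
$$
\widehat P(\theta,m)\le\widehat P'(\theta,m)\le2\,\widehat P(\theta+T,m-T).
$$

*Proof.* By (5.1), $\Theta$ depends on $a$ only through $K+1$ linear functionals, and likewise on $b$. By Carathéodory's theorem for cones, $a$ and $b$ can each be replaced by a non-negative vector with at most $K+1$ non-zero entries, without changing $\Theta$. Along a minimizing sequence, one pair of supports occurs infinitely often, and its union is the required subset. Now apply Theorem 5.1 to the subset and to the whole data set. ∎

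### 5.3. Computational Complexity

**Corollary 5.3 (Polynomial-time certification).** *Given rational data and $p\in(0,1)$, one can establish in polynomial time that $\widehat P(\theta,m)\le p$ or that $\widehat P(\theta+T,m-T)\ge p/4$.*

*Proof.* Use the ellipsoid method to minimize $\Theta$, to within $\log2$, on the simplex $\{\lambda\ge0\mid\tau\|\lambda\|_1\le\log(4/p)\}$. If a value at most $\log p$ is found, the first alternative holds. Otherwise $\Theta>\log(p/2)$ on the simplex. Since $\Theta(0)=0$, a minimizer of $\Theta+\tau\|\cdot\|_1$ on the simplex then has $\tau\|\lambda\|_1<\log(2/p)$. By convexity it is a minimizer on the whole orthant, and the construction leading to (5.3) gives the second alternative. ∎

The shift $T$ cannot be reduced by more than a constant factor. To show this, we adapt the hardness proof for discrepancy in [7], which starts from the following result of Guruswami [10]; see [7, 19] for this bounded-occurrence form.

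*There are absolute constants $\phi>0$ and $b$ with the following property. Let $\mathsf M$ be an $n\times K$ zero–one matrix with four ones in each row and between $1$ and $b$ ones in each column. It is NP-hard to distinguish the case in which $\mathsf Mx=0$ for some $x\in\{\pm1\}^K$ from the case in which $\mathsf Mx$ has at least $\phi n$ non-zero entries for every such $x$.*

**Theorem 5.4 (Optimality of the shift).** *There is an absolute $c>0$ such that, with $T':=c\,\mathcal D\sqrt{\log(8N+4)}$, it is NP-hard to distinguish $\widehat P(\theta,m)=1$ from $\widehat P(\theta+T',m-T')=0$.*

*Proof.* Work on $[-1,1]^K$ with the $\ell^1$ metric, so that $\mathcal D=2\sqrt K$. Note that $n\asymp K$, and that $d(x,z)=K-\langle x,z\rangle$ whenever $x\in\{\pm1\}^K$.

Divide the rows of $\mathsf M$ into $J:=\lceil\log_2n\rceil$ blocks of size at most $\lceil n/J\rceil$. Take a $4$-wise independent sample space of vectors in $\{\pm1\}^n$, of polynomial size [1]. Let $\mathcal R$ consist of all vectors obtained from its members by changing the signs of any set of blocks. The observation points are $0$ and $\mathsf M^{\mathsf T}r/b$ for $r\in\mathcal R$, so $N\le K^C$. Every observed value is $K$, and $\theta=m=0$.

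Suppose that $\mathsf Mx=0$ for a sign vector $x$. The short function $g:=K-\min_id(\cdot,z_i)$ interpolates the data and vanishes at $x$. The point mass at $x$ shows that $\widehat P(0,0)=1$.

In the other case, suppose that some short interpolant has $g(x)\le T'$ at some point $x$. Then $d(x,z_i)\ge K-T'$ for all $i$. The observation at $0$ shows that $x$ is within distance $T'$ of a sign vector $\bar x$. Hence $\langle\bar x,z_i\rangle\le2T'$ for all $i$.

Let $y_1,\dots,y_J$ be the blocks of $\mathsf M\bar x$. Then $\sum_j\|y_j\|_2^2\ge4\phi n$ and $\|y_j\|_2\le4\lceil n/J\rceil^{1/2}$. For $r$ drawn from the sample space, comparing second and fourth moments gives $\mathbb E|\langle r,y_j\rangle|\ge\|y_j\|_2/\sqrt3$. Therefore
$$
2bT'\ge\max_{r\in\mathcal R}\langle r,\mathsf M\bar x\rangle\ge\frac1{\sqrt3}\sum_j\|y_j\|_2\ge c'\sqrt{K\log K}.
$$
This is impossible if $c$ is small enough. So $\widehat P(T',-T')=0$. ∎

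## 6. Further Remarks

### 6.1. Constants

The constants in Theorems 4.3 and 4.5 are absolute, but we have not evaluated them, and this would be necessary before using those theorems for numerical certification. The inequality $\widehat P\le P^*$ contains no unspecified constant, and every choice of $\lambda$ gives a valid bound.

### 6.2. Open Problems

Theorem 4.3 determines $\widehat M$ with small relative error whenever $\widehat M$ is large compared with $\max_kD_k$. It does not give the exact value, which depends on lattice effects such as the one in Remark 4.4. We also do not know whether $t^2(U(t)/\bar\Phi(t)-1)$ converges.

The results with legacy data have the coarser resolution $\mathcal D\sqrt{\log(8N+4)}$. Theorem 5.4 shows that this is unavoidable for efficient methods that apply to all data sets. It would be useful to identify classes of data for which the resolution of Theorem 4.3 can be recovered.

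## References

1. N. Alon, L. Babai and A. Itai, *A fast and simple randomized parallel algorithm for the maximal independent set problem*, J. Algorithms 7 (1986), 567–583.
2. N. Alon, R. Boppana and J. Spencer, *An asymptotic isoperimetric inequality*, Geom. Funct. Anal. 8 (1998), 411–436.
3. V. Bentkus, *On Hoeffding's inequalities*, Ann. Probab. 32 (2004), 1650–1673.
4. V. Bentkus, *On measure concentration for separately Lipschitz functions in product spaces*, Israel J. Math. 158 (2007), 1–17.
5. S. Bobkov, *Extremal properties of half-spaces for log-concave distributions*, Ann. Probab. 24 (1996), 35–48.
6. B. Bollobás and I. Leader, *Isoperimetric inequalities and fractional set systems*, J. Combin. Theory Ser. A 56 (1991), 63–74.
7. M. Charikar, A. Newman and A. Nikolov, *Tight hardness results for minimizing discrepancy*, Proc. SODA 2011, 1607–1614.
8. D. Dzindzalieta, *Extremal Lipschitz functions in the deviation inequalities from the mean*, arXiv:1205.6300.
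9. L. Goldstein, *Bounds on the constant in the mean central limit theorem*, Ann. Probab. 38 (2010), 1672–1689.
10. V. Guruswami, *Inapproximability results for set splitting and satisfiability problems with no mixed clauses*, Algorithmica 38 (2004), 451–469.
11. L. H. Harper, *On an isoperimetric problem for Hamming graphs*, Discrete Appl. Math. 95 (1999), 285–309.
12. C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148–188.
13. H. Owhadi, C. Scovel, T. J. Sullivan, M. McKerns and M. Ortiz, *Optimal Uncertainty Quantification*, SIAM Rev. 55 (2013), 271–345.
14. I. Pinelis, *On normal domination of (super)martingales*, Electron. J. Probab. 11 (2006), 1049–1070.
15. I. Pinelis, *An asymptotically Gaussian bound on the Rademacher tails*, Electron. J. Probab. 17 (2012); arXiv:1007.2137.
16. P. Raghavan and C. D. Thompson, *Randomized rounding: a technique for provably good algorithms and algorithmic proofs*, Combinatorica 7 (1987), 365–374.
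17. E. Rio, *On McDiarmid's concentration inequality*, Electron. Commun. Probab. 18 (2013), no. 44.
18. I. G. Shevtsova, *An improvement of convergence rate estimates in the Lyapunov theorem*, Dokl. Math. 82 (2010), 862–864.
19. D. A. Spielman and P. Zhang, *Hardness results for Weaver's discrepancy problem*, APPROX/RANDOM 2022, LIPIcs, article 40.
20. T. J. Sullivan, M. McKerns, D. Meyer, F. Theil, H. Owhadi and M. Ortiz, *Optimal uncertainty quantification for legacy data observations of Lipschitz functions*, ESAIM Math. Model. Numer. Anal. 47 (2013); arXiv:1202.1928.
21. M. Talagrand, *The missing factor in Hoeffding's inequalities*, Ann. Inst. H. Poincaré Probab. Statist. 31 (1995), 689–702.
22. A. M. Zubkov and A. A. Serov, *A complete proof of universal inequalities for the distribution function of the binomial law*, Theory Probab. Appl. 57 (2013), 539–544.
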